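# Oracle Equivalence and Confidence Intervals for Survival Isotonic Distributional Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Survival-IDR (S-IDR; Bladt et al., 2026) estimates stochastically ordered conditional distributions from right-censored data by recursively clamping Kaplan–Meier estimators. We show that this tuning-free procedure is asymptotically equivalent to an oracle: isotonic least squares applied to the efficient pseudo-outcomes, which depend on the unknown outcome and censoring laws. In strictly ordered Lipschitz models, the two fits differ on average by at most $n^{-2/3}$ up to logarithms, the square of the estimation error. We obtain a functional limit theorem with Chernoff marginals, asymptotically exact confidence intervals from Greenwood's formula on the fitted block, and valid subsampling bands. Averaging the fit estimates the marginal survival function efficiently under covariate-dependent censoring, without a bandwidth or a censoring model. After grouping observations into cells of bounded size, the equivalence extends to general smooth statistics, including the variance and expected shortfall.

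## 1 Introduction

A clinician who reads a patient's 90-day survival probability off a fitted risk curve needs to know how far that number can be trusted. For a homogeneous group, the Kaplan–Meier estimator and Greenwood's formula answer this question. For a continuous risk score, the usual answers require a model such as proportional hazards, or a smoothing parameter. Often the only undisputed assumption is that the score orders the survival curves. This paper shows that this assumption, with mild regularity, supports tuning-free inference.

Without censoring, isotonic regression has a Chernoff limit at rate $n^{-1/3}$ (Brunk, 1970; Wright, 1981). Deng et al. (2021) discovered that normalising its error by the length of the fitted block gives a pivot. Ordered conditional distributions were studied by Mösching and Dümbgen (2020) and, as isotonic distributional regression (IDR), by Henzi et al. (2021).

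With censoring, El Barmi and Mukerjee (2005) and Park et al. (2012) treat finitely many ordered groups. For a continuous score, Jain et al. (2026) estimate the outcome and censoring laws, apply isotonic regression to the resulting doubly robust pseudo-outcomes, and prove consistency. Westling and Carone (2020) give a general limit theory for monotone estimators built from such preliminary fits.

S-IDR (Bladt et al., 2026) needs no preliminary fit. It forces the Kaplan–Meier estimator on each covariate interval to lie between its values on the parts of every split, and then applies the min–max formula. Bladt et al. prove a rate for a binned version. They leave open the construction of confidence intervals, the validity of $m$-out-of-$n$ resampling, and whether clamping works for other functionals. The last question matters because the variance and expected shortfall are not elicitable, so classical isotonic theory does not apply to them (Mühlemann and Ziegel, 2021).

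We answer these three questions through one theorem. The original, unbinned S-IDR satisfies the optimality conditions of the oracle least squares problem up to a negligible slack. The limit theory follows from this. So does root-$n$ efficiency for the joint distribution of covariate and outcome, which Akritas (1994) achieved with a smoothing parameter.

Section 2 fixes the setting and Section 3 isolates the difficulty. Section 4 states the results for S-IDR, Section 5 treats other functionals, and Section 6 describes the limitations. The appendices contain the proofs.

## 2 Notation and prerequisites

Let $X\in[0,1]$ be a covariate, $Y\ge0$ an outcome and $C\in[0,\infty]$ a censoring time. We observe $n$ independent copies of $(X,Z)$, where $Z=(T,\Delta)=(Y\wedge C,1\{Y\le C\})$, sorted so that $X_1<\dots<X_n$. Put

$$F_x(y)=\mathbb P(Y\le y\mid X=x),\quad S_x=1-F_x,\quad d\Lambda_x(z)=\frac{dF_x(z)}{S_x(z-)},\quad \bar G_x(z)=\mathbb P(C\ge z\mid X=x).$$

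Thresholds range over $\mathcal Y=[\tau_0,\tau]$, which may be a single point. Both $Y$ and $C$ may have atoms. Fix $\eta\in(0,1)$, $C_1>0$ and $\beta\in(0,1]$.

**Condition 1 (Noninformative censoring).** Given $X$, the variables $Y$ and $C$ are independent.

**Condition 2 (Positivity).** For all $x$, $\mathbb P(T>\tau\mid X=x)\ge\eta$ and $F_x(\tau_0)\ge\eta$.

**Condition 3 (Regularity).** With norms taken over $[0,\tau]$,
$$\|F_x-F_{x'}\|_{\mathrm{TV}}\le C_1|x-x'|,\qquad \|\bar G_x-\bar G_{x'}\|_\infty\le C_1|x-x'|^\beta .$$

**Condition 4 (Design).** $X$ has a density $f$ with $\eta\le f\le C_1$ on $[0,1]$.

We use the stochastic order in a global and a local form. Neither requires ordered hazards.

**Condition 5.1 (Strict ordering).** $F_x(y)-F_{x'}(y)\ge\eta(x'-x)$ for $x<x'$ and $y\in\mathcal Y$.

**Condition 5.2 (Strict ordering at a point).** For $y\in\mathcal Y$, the map $x\mapsto F_x(y)$ is nonincreasing. At $x_0\in(0,1)$ it is differentiable, uniformly in $y\in\mathcal Y$, with derivative $\dot F(y)\le-\eta$. The density $f$ is continuous at $x_0$.

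Write $(i,j]=\{i+1,\dots,j\}$, with endpoints always in $\{0,\dots,n\}$. For a fixed $y$, let $K(i,j]$ be the Kaplan–Meier distribution function at $y$ computed from $Z_k$, $k\in(i,j]$. Set $R(i,i+1]=K(i,i+1]$ and, recursively,

$$R(i,j]=\operatorname{clamp}\Big(K(i,j],\ \max_{i<k<j}\min\{R(i,k],R(k,j]\},\ \min_{i<k<j}\max\{R(i,k],R(k,j]\}\Big),\tag{1}$$

where $\operatorname{clamp}(a,l,u)=(a\vee l)\wedge u$. Bladt et al. (2026, Proposition 2 and Lemma 5) show, using no property of $K$, that the lower bound never exceeds the upper bound. Hence $R$ has the Cauchy mean value (CMV) property: $R(i,j]$ lies between $R(i,k]$ and $R(k,j]$. The S-IDR estimator is

$$\hat F_{X_k}(y)=\min_{i<k}\max_{j\ge k}R(i,j],\tag{2}$$

interpolated linearly between design points. A *block* is a maximal interval $(u,v]$ on which a fit is constant.

To define the oracle, let $N_k(z)=1\{T_k\le z,\Delta_k=1\}$ and $J_k(z)=1\{T_k\ge z\}$. Let $M_k$ be the martingale with $dM_k=dN_k-J_k\,d\Lambda_{X_k}$. The efficient pseudo-outcome (Robins and Rotnitzky, 1992) is

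$$W_k(y)=F_{X_k}(y)+S_{X_k}(y)\int_{[0,y]}\frac{dM_k(z)}{S_{X_k}(z)\,\bar G_{X_k}(z)}.\tag{3}$$

It is uniformly bounded. Given $X_k=x$, it has mean $F_x(y)$ and covariance function $S_x(y)S_x(y')\gamma_x(y\wedge y')$, where
$$\gamma_x(y)=\int_{[0,y]}\frac{dF_x(z)}{S_x(z)S_x(z-)\bar G_x(z)}.$$
Its variance is Greenwood's limit $\sigma_x^2(y)=S_x(y)^2\gamma_x(y)\ge F_x(y)S_x(y)\ge\eta^2$.

The *oracle* $F^*_{X_k}(y)$ is the nonincreasing least squares fit to $W_1(y),\dots,W_n(y)$. Equivalently, it is (2) with $R(i,j]$ replaced by the average $\bar W(i,j]$.

## 3 Warm-up: Linearisation and its limits

### 3.1 A single Kaplan–Meier estimator

**Proposition 1 (Linearisation).** *Assume Conditions 1–3. There is a constant $\Gamma$ with the following property. Take $\ell$ independent observations whose covariates are fixed in an interval of length $d\le1$. For $y\in\mathcal Y$, $\omega\ge1$ and $\varepsilon=\sqrt{\omega/\ell}$,*
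$$\mathbb P\big(|K(0,\ell]-\bar W(0,\ell]|>\Gamma(\varepsilon+d)(\varepsilon+d^\beta)\big)\le\Gamma e^{-\omega}.$$

*Proof.* See Appendix A.1.

This does not justify replacing $K$ by $\bar W$ in (1). The recursion involves all subintervals, including single observations, where $K$ has a bias of constant order. That bias can determine the result. For example, the sample variance satisfies a bound of the same type, but it vanishes on singletons, so its clamped version is identically zero.

### 3.2 Passing through the recursion

Call $j$ a *record from $a$ at level $t$* if $j>a$ and $K(i,j]>t$ for all $a\le i<j$. This notion involves only unclamped estimators.

**Lemma 2 (Records and block ends).**

*(i) If $j$ is a record from $a$ at level $t$, then $R(a,j]>t$.*

*(ii) If $(u,v]$ is a block of (2) with value $t$, then $R(u,j]\le t$ for all $j>u$, and $R(j,v]\ge t$ for all $j<v$.*

There is therefore no record at level $t$ from the left end of a block with value $t$. Our main task is to show that the walk $\sum(W_k-t)$ cannot climb far without producing such a record. We do this by induction over scales. The induction starts from the following property, which the variance lacks.

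**Lemma 3 (Appending an observation).** *Let $K$ be the Kaplan–Meier value at $y$ of a sample of size $\ell$. Appending an observation with $T\le y$ and $\Delta=1$ increases the product $\ell K$ by at least one. Appending one with $T>y$ does not increase it.*

*Proofs.* See Appendix A.2.

## 4 Distribution theory for S-IDR

### 4.1 Oracle equivalence

Let $\delta_n=(\log n/n)^{1/3}$.

**Theorem 4 (Oracle equivalence).** *Assume Conditions 1–4, fix $A,p\ge1$, and put $L=\lceil An\delta_n\rceil$. There is a constant $C_*$ such that, with*
$$H_n=C_*\,\delta_n^{\beta-1}\log^2n,$$
*the following statements hold for all $y\in\mathcal Y$ simultaneously, with probability at least $1-n^{-p}$ for large $n$.*

*(i) Every S-IDR block $(u,v]$, with value $t$, satisfies*
$$\sum_{k\in(u,j]}(W_k(y)-t)\le H_n\ \ (0<j-u\le L),\qquad \sum_{k\in(j,v]}(W_k(y)-t)\ge-H_n\ \ (0<v-j\le L).\tag{4}$$

*(ii) Under Condition 5.1, if $\hat B_k$ and $B_k^*$ are the S-IDR and oracle blocks containing $k$, then*
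$$|\hat F_{X_k}(y)-F^*_{X_k}(y)|\le\frac{H_n}{|\hat B_k\cap B_k^*|},\qquad 1\le k\le n.$$

*(iii) Under Condition 5.1,*
$$\frac1n\sum_{k=1}^n|\hat F_{X_k}(y)-F^*_{X_k}(y)|\le C_*\,\delta_n^{1+\beta}\log^4n .$$

*Proof.* See Appendices B and C.

With $H_n=0$, the inequalities (4) are optimality conditions for the oracle. Sums over a typical block fluctuate on the scale $n^{1/3}$, whereas $H_n=o(n^{1/3})$ for every $\beta>0$. For $\beta=1$ the slack is only $O(\log^2n)$. Part (i) uses no order assumption.

### 4.2 Limit distribution

Let $\mathbb B(s,\gamma)$ be a Brownian sheet, two-sided in $s$, and put
$$\kappa(y)=\frac{|\dot F(y)|}{2f(x_0)},\qquad \mathbb S_y(s)=S_{x_0}(y)\,\mathbb B(s,\gamma_{x_0}(y))-\kappa(y)s^2 .$$
Let $\mathbb D(y)$ be the slope at zero of the least concave majorant of $\mathbb S_y$.

The maximiser $\mathbb Z$ of $\mathbb B(s,1)-s^2$ has Chernoff's distribution. Consider the linear piece above zero of the least concave majorant of this last process. Let $\mathbb L$ be its slope times the square root of its horizontal length. This is the pivot of Deng et al. (2021).

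**Theorem 5 (Limit distribution).** *Under Conditions 1–4 and 5.2,*
$$n^{1/3}(\hat F_{x_0}-F_{x_0})\rightsquigarrow\mathbb D\quad\text{in }\ell^\infty(\mathcal Y).$$
*For fixed $y$, let $\hat\ell$ be the size of the S-IDR block containing the last design point below $x_0$. Then*
$$n^{1/3}\big(\hat F_{x_0}(y)-F_{x_0}(y)\big)\rightsquigarrow\Big(\frac{4\sigma^2_{x_0}(y)|\dot F(y)|}{f(x_0)}\Big)^{1/3}\mathbb Z,\qquad \frac{\sqrt{\hat\ell}\,\big(\hat F_{x_0}(y)-F_{x_0}(y)\big)}{\sigma_{x_0}(y)}\rightsquigarrow\mathbb L.\tag{5}$$

*Proof.* See Appendix D.

Thus the local cost of censoring is exactly the replacement of the binomial variance by Greenwood's. Taking $C=\infty$ gives a functional limit theorem for IDR.

### 4.3 Confidence intervals and bands

**Corollary 6 (Inference).** *Under the conditions of Theorem 5, both of the following have coverage tending to $1-\alpha$.*

*(i) Let $o_z$ and $r_z$ count the events and the subjects at risk at time $z$ within the block in Theorem 5. Let $c_\alpha$ be the $(1-\alpha)$-quantile of $|\mathbb L|$. The interval for $F_{x_0}(y)$ is*
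$$\hat F_{x_0}(y)\pm c_\alpha\big(1-\hat F_{x_0}(y)\big)\Big(\sum_{z\le y}\frac{o_z}{r_z(r_z-o_z)}\Big)^{1/2}.$$

*(ii) Let $m\to\infty$ and $m/n\to0$. Let $\hat F^{(I)}$ be S-IDR fitted to a subsample $I$, and let $\hat c$ be the $(1-\alpha)$-quantile of $m^{1/3}\sup_{\mathcal Y}|\hat F^{(I)}_{x_0}-\hat F_{x_0}|$ over subsamples of size $m$. The simultaneous band for $F_{x_0}$ on $\mathcal Y$ is $\hat F_{x_0}\pm\hat c\,n^{-1/3}$. Sampling with replacement is also valid if $m=o(\sqrt n)$.*

*Proof.* See Appendix D.3.

Part (i) is Greenwood's interval on the fitted block with a different critical value. The simulations of Deng et al. (2021) give $c_{0.05}\approx2.11$.

### 4.4 Efficient marginal estimation

**Corollary 7 (Root-$n$ efficiency).** *Under Conditions 1–4 and 5.1 with $\beta>1/2$,*
$$\sup_{x\in[0,1],\,y\in\mathcal Y}\Big|\frac1n\sum_{k:X_k\le x}\big(\hat F_{X_k}(y)-W_k(y)\big)\Big|=o_{\mathbb P}(n^{-1/2}).$$
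*Hence $n^{-1}\sum_{k:X_k\le x}\hat F_{X_k}(y)$ is a uniformly asymptotically linear estimator of $\mathbb P(X\le x,Y\le y)$, with influence function $1\{X\le x\}W(y)-\mathbb P(X\le x,Y\le y)$.*

*Proof.* See Appendix C.4.

This is the efficient influence function of the nonparametric model (Robins and Rotnitzky, 1992; Akritas, 1994). At $x=1$, the estimator is simply the average of the fitted curves.

## 5 Extension to other functionals

Now let $Z$ be an arbitrary observation with conditional law $P_x$, and let $K$ be a symmetric statistic defined for every sample size.

**Condition 6 (Linearisable statistic).** There are $\Gamma\ge1$, $\beta\in(0,1]$ and a function $w(x,z)$ such that:

- $|K|\le\Gamma$ and $|w|\le\Gamma$.
- Under $P_x$, the variable $w(x,Z)$ has a $\Gamma$-Lipschitz mean $\theta(x)$ and variance $\sigma^2(x)\ge1/\Gamma$.
- For independent $Z_k\sim P_{x_k}$, with $x_1,\dots,x_\ell$ in an interval of length $d$, and all $\omega\ge1$,

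$$\mathbb P\Big(\Big|K(Z_1,\dots,Z_\ell)-\frac1\ell\sum_kw(x_k,Z_k)\Big|>\Gamma\big(\sqrt{\omega/\ell}+d\big)^{1+\beta}\Big)\le\Gamma e^{-\omega}.\tag{6}$$

The variance shows that clamping from single observations can fail under this condition. We therefore group the sorted data into consecutive cells with sizes in $[b,2b)$, and call their endpoints *cut points*. Define $\hat\theta$ by (1) and (2), with all endpoints and splits restricted to cut points. The oracle $\theta^*$ is the nonincreasing least squares fit to $W_k=w(X_k,Z_k)$.

**Theorem 8 (General oracle equivalence).** *Assume Conditions 4 and 6. There is a constant $b_0=b_0(\Gamma,\beta)$ such that the following hold for any $b$ with $b_0\le b\le\log n$.*

*(i) Theorem 4(i) holds for $\hat\theta$.*

*(ii) If $\theta(x)-\theta(x')\ge\eta(x'-x)$ for $x<x'$, then Theorem 4(ii) and (iii) hold for $\hat\theta$ and $\theta^*$. For $\beta>1/2$, so does the display in Corollary 7.*

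*(iii) If $\theta$ is nonincreasing, $\theta'(x_0)<0$ at some $x_0\in(0,1)$, and $f,\sigma$ are continuous there, then (5) holds with $\hat\theta,\theta,\theta',\sigma$ in place of their survival counterparts.*

*Proof.* See Appendices B–D.

The cell size need not grow, so the bias within a cell may stay of constant order. The choice $b=\lfloor\log n\rfloor$ is eventually admissible for every such statistic.

**Proposition 9 (Examples).** *Condition 6 holds with $\beta=1$ in the following cases, provided $\sigma^2$ is bounded away from zero.*

*(i) $K=\varphi(\ell^{-1}\sum_kU(Z_k))$, where $U$ is a bounded vector with Lipschitz conditional mean and $\varphi$ has a Lipschitz gradient. This includes the variance of a bounded outcome.*

*(ii) $K$ is the empirical expected shortfall at level $\alpha\in(0,1)$ of an outcome in $[0,1]$, the conditional densities are uniformly bounded above and away from zero, and $x\mapsto F_x$ is Lipschitz in supremum norm.*

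*Proof.* See Appendix E.

## 6 Discussion

S-IDR matches an oracle that knows the outcome and censoring laws, although it uses no preliminary estimate of either. The proof never linearises the clamped estimator $R$, and we do not claim that $R$ is asymptotically linear. Only its behaviour at block ends matters.

Our outcome regularity is stronger than that of Bladt et al. (2026): we assume Lipschitz continuity in total variation. We also require strict ordering and exclude thresholds at which $\inf_xF_x(y)=0$. The constants are not explicit, and we have not examined finite-sample coverage. Flat regions, bands simultaneous in the covariate, and partially ordered covariates are not covered.

## References

- Akritas, M. G. (1994). Nearest neighbor estimation of a bivariate distribution under random censoring. *Ann. Statist.* 22, 1299–1327.
- Bilias, Y., Gu, M. and Ying, Z. (1997). Towards a general asymptotic theory for Cox model with staggered entry. *Ann. Statist.* 25, 662–682.
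- Bladt, M., Henzi, A., van den Heuvel, B. and Ziegel, J. (2026). Survival isotonic distributional regression. arXiv:2608.02914.
- Brunk, H. D. (1970). Estimation of isotonic regression. In *Nonparametric Techniques in Statistical Inference*, 177–197. Cambridge University Press.
- Deng, H., Han, Q. and Zhang, C.-H. (2021). Confidence intervals for multiple isotonic regression and other monotone models. *Ann. Statist.* 49, 2021–2052.
- El Barmi, H. and Mukerjee, H. (2005). Inferences under a stochastic ordering constraint: the $k$-sample case. *J. Amer. Statist. Assoc.* 100, 252–261.
- Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.
- Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* 18, 1501–1555.
- Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* 81, 79–109.
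- Henzi, A., Ziegel, J. F. and Gneiting, T. (2021). Isotonic distributional regression. *J. R. Stat. Soc. B* 83, 963–993.
- Jain, A., Zhang, K. and Bates, S. (2026). Isotonic survival regression: calibrated survival distributions from deep Cox models. arXiv:2605.16571.
- Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation of concave and convex distribution functions. *Z. Wahrsch. Verw. Gebiete* 34, 73–85.
- Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. *Ann. Statist.* 28, 1083–1104.
- Mösching, A. and Dümbgen, L. (2020). Monotone least squares and isotonic quantiles. *Electron. J. Stat.* 14, 24–49.
- Mühlemann, A. and Ziegel, J. F. (2021). Isotonic regression for functionals of elicitation complexity greater than one. arXiv:2106.15369.
- Park, Y., Taylor, J. M. G. and Kalbfleisch, J. D. (2012). Pointwise nonparametric maximum likelihood estimator of stochastically ordered survivor functions. *Biometrika* 99, 327–343.
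- Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. *Ann. Statist.* 22, 2031–2050.
- Pollard, D. (1990). *Empirical Processes: Theory and Applications.* IMS.
- Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology*, 297–331. Birkhäuser.
- Rockafellar, R. T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. *J. Risk* 2, 21–41.
- Westling, T. and Carone, M. (2020). A unified study of nonparametric inference for monotone functions. *Ann. Statist.* 48, 1001–1024.
- Wright, F. T. (1981). The asymptotic behavior of monotone regression estimates. *Ann. Statist.* 9, 443–448.

## Appendix A. Proofs for Section 3

Throughout, $\lesssim$ hides constants that do not depend on the sample size or on $y$. We use the DKW inequality for independent, non-identically distributed real variables (Mösching and Dümbgen, 2020, Theorem 4.6): their empirical distribution function satisfies $\mathbb P(\|\mathbb F_\ell-\mathbb E\mathbb F_\ell\|_\infty>s)\le c\,e^{-\ell s^2/c}$ for a universal $c$.

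### A.1 Linearisation: Proof of Proposition 1

By boundedness, we may assume that $\varepsilon$ is below a small constant. A subscript $k$ refers to the $k$th covariate, and we omit it for $k=1$. Let $\bar N,\bar J$ be the sample averages and $\hat S$ the Kaplan–Meier survival function. Outside an event of probability $\lesssim e^{-\omega}$, both $\bar N$ and $\bar J$ are uniformly within $O(\varepsilon)$ of their means. In particular, $\bar J\ge\eta/2$ on $[0,\tau]$.

Put $\phi_k(z)=S_k(y)/S_k(z)$, $g_k=1/\bar G_k$ and $\hat g(z)=\hat S(z-)/\bar J(z)$. Duhamel's equation (Gill and Johansen, 1990) gives, with integrals over $[0,y]$,
$$K-F(y)=\int\phi\,\hat g\,(d\bar N-\bar J\,d\Lambda),\qquad F_k(y)-F(y)=\int\phi\,S_k(z-)\,d(\Lambda_k-\Lambda).$$

Conditions 2 and 3 give $\|\Lambda_k-\Lambda\|_{\mathrm{TV}}\lesssim d$. Hence $\bar N-\int\bar J\,d\Lambda$ is uniformly $O(\varepsilon+d)$. The variation of $\phi\hat g$ is bounded by a constant, so integration by parts at each threshold gives $\|\hat S-S\|_\infty\lesssim\varepsilon+d$. Consequently $\|\hat g-g\|_\infty\le\zeta$ for a deterministic $\zeta\lesssim\varepsilon+d^\beta$.

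The two identities and (3) yield
$$\ell(K-\bar W)=\sum_k\int\phi(\hat g-g)\,dM_k+\sum_k\int\phi(\hat g-g)J_k\,d(\Lambda_k-\Lambda)+\sum_k\xi_k,$$
where
$$\xi_k=\int(\phi g-\phi_kg_k)\,dM_k+\int\phi\,\{gJ_k-S_k(z-)\}\,d(\Lambda_k-\Lambda).$$

The second sum is $O(\ell\zeta d)$. The $\xi_k$ are independent and $O(d^\beta)$. Their means are $O(d^{1+\beta})$, because $\mathbb EJ_k(z)=S_k(z-)\bar G_k(z)$. By Hoeffding's inequality, the third sum is $O(\ell d^\beta(\varepsilon+d))$ outside probability $2e^{-\omega}$.

In the first sum, replace $\bar J$ by $\bar J\vee(\eta/2)$ and truncate $\hat g-g$ at $\pm\zeta$. This changes nothing on our event. The resulting process $\psi$ is adapted and left-continuous, with $\psi(0)=0$. The sum is therefore the pathwise limit, over refining partitions, of
$$\sum_l\sum_k\psi(z_l)\int_{(z_l,z_{l+1}]}\phi\,dM_k.$$
Ordered first by $l$ and then by $k$, these terms are martingale differences, since the subjects are independent. They are $O(\zeta)$, and their conditional variances sum to at most $\zeta^2\sum_k\Lambda_k(y)\lesssim\zeta^2\ell$. The martingale Bernstein inequality (Freedman, 1975) bounds the sum by $O(\zeta(\sqrt{\ell\omega}+\omega))=O(\ell\zeta\varepsilon)$ outside probability $2e^{-\omega}$. This passes to the limit by Fatou's lemma. Adding the three bounds proves the claim. ∎

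### A.2 Proofs of Lemmas 2 and 3

The proof of Lemma 2 applies to any $K$, and also with all indices restricted to cut points.

*Lemma 2(i).* We use backward induction on $i$. If $R(k,j]>t$ for all $i<k<j$, then the upper clamping bound for $R(i,j]$, when there is one, exceeds $t$. So does $K(i,j]$. Hence $R(i,j]>t$.

*Lemma 2(ii).* Fix $s$ and let $u$ be the number of fitted values exceeding $s$. Formula (2) gives two facts:

- For every $i<u$ there is $j\ge u$ with $R(i,j]>s$.
- If $u<n$, there is $i'\le u$ with $R(i',j]\le s$ for all $j>u$.

If $i'<u$, these force $R(i',u]>s$. The CMV property then gives $R(u,j]\le s$ for all $j>u$, which is immediate if $i'=u$. The first fact and CMV now give $R(i,u]>s$ for all $i<u$. Take $s=t$ for the left end of the block and let $s\uparrow t$ for the right end. ∎

*Lemma 3.* Let $o_z,c_z,r_z$ count events, censorings and subjects at risk at time $z$. When $r_z\ge1$, telescoping gives
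$$\hat g(z)=\frac{\ell\hat S(z-)}{r_z}=\prod_{s<z}\Big(1+\frac{c_s}{\#\{k:T_k>s\}}\Big).$$
Appending an observation with $T\ge z$ does not increase this product. The second claim follows from $\ell K=\sum_{z\le y}o_z\hat g(z)$.

Now append an event at $z\le y$. If $r_z=0$, the new $\hat S(y)$ is zero. Otherwise
$$\ell\hat S(y)=\hat g(z)\,(r_z-o_z)\prod_{z<s\le y}(1-o_s/r_s),$$
and only the first factor changes. In both cases $\ell\hat S(y)$ does not increase, while $\ell$ increases by one. ∎

## Appendix B. Existence of records

We work in the notation of Section 5, with $\theta_k=\theta(X_k)$. By Proposition 1, this includes S-IDR at each $y\in\mathcal Y$, with uniform constants and with every integer a cut point. In the definition of a record from $a$, the indices $i,j$ are now cut points, but $a$ may be any integer.

We condition on a design whose empirical distribution function is within $n^{-2/5}$ of the true one. This discards probability at most $2\exp(-2n^{1/5})$ and gives $X_{k+\ell}-X_k\asymp\ell/n$ for $\ell\ge n^{2/3}$.

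We say that a bound holds *with high probability* if, for each $p$, its constants can be chosen so that it fails with probability at most $n^{-p}$ for large $n$. Define
$$E(i,j]=(j-i)\big(K(i,j]-\bar W(i,j]\big),\qquad h_n=C_3\,\delta_n^{\beta-1}\log n,$$
with $C_3\ge1$ large. Note that $L\asymp\delta_n^{-2}\log n$. Hoeffding's inequality, (6) and union bounds give, with high probability,

$$\Big|\sum_{k\in(i,j]}(W_k-\theta_k)\Big|\le C_2\sqrt{(j-i)\log n}\quad\text{for all }i<j,\tag{7}$$

$$|E(i,j]|<h_n\quad\text{for }0<j-i\le L.\tag{8}$$

Here $C_2$ does not depend on $A$. Over $L$ consecutive indices, $\theta_k$ varies by $O(\delta_n)=o(1/h_n)$.

Fix a window $[a_0,a_1]$ with $a_1-a_0\le L$ and a level $|t|\le2\Gamma$ such that

$$\theta_k-t\ge-1/h_n\quad\text{for all }k\in(a_0,a_1].\tag{9}$$

The walk $V_j=\sum_{k\le j}(W_k-t)$ has independent steps bounded by $3\Gamma$, and

$$(j-i)(K(i,j]-t)=V_j-V_i+E(i,j].\tag{10}$$

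**Proposition 10 (Climbing produces a record).** *Consider S-IDR, or the estimator of Section 5 with $b_0\le b\le\log n$. For each $p'$ there is $C'$ such that the following event has probability at most $n^{-p'}$: (8) holds, $V_j-V_{a_0}\ge C'h_n\log n$ for some $j\in(a_0,a_1]$, and the window contains no record from $a_0$ at level $t$. This holds for large $n$, uniformly over windows and levels satisfying (9).*

### B.1 Trials

Fix $\lambda\ge3$, to be chosen in B.3 or B.4. For $a$ in the window, let
$$\nu(a,h)=\min\{j\in(a,a_1]:V_j-V_a\ge h\},\qquad\min\emptyset=\infty.$$
The *trial $(a,h)$ fails* if $\nu(a,\lambda h)<\infty$ and there is no record $j\le\nu(a,\lambda h)$ from $a$ with $V_j-V_a\ge h$. Define
$$q(h)=\max_a\mathbb P\big(\text{trial }(a,h)\text{ fails}\big),$$
$$e(\ell,h)=\max_a\mathbb P\big(|E(i,j]|\ge h\text{ for some }a\le i<j\le(a+\ell)\wedge a_1\big).$$

We need two estimates. First, for each $\epsilon>0$ there is $h_0=h_0(\epsilon,\Gamma,\beta)$ such that, for large $n$,

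$$e(h^2,\epsilon h)\le\epsilon\qquad(h_0\le h\le h_n).\tag{11}$$

To see this, apply (6) with $\omega=6\log h$ to at most $h^4$ intervals. Outside probability $\Gamma h^{-2}$, all their errors are at most $2\Gamma(6h^{1-\beta}\log h+h^2d^{1+\beta})$, where $d\lesssim\delta_n$. Since $h_n\delta_n\to0$, (11) follows.

Second, there is $c_0=c_0(\lambda,\Gamma)>0$ such that, after enlarging $h_0$,

$$\mathbb P\big(a+h^2<\nu(a,s)<\infty\big)\le1-3c_0\qquad(h_0\le h\le h_n,\ 0<s\le\lambda h).\tag{12}$$

The event is empty if $a+h^2\ge a_1$. Otherwise, the first $\lfloor h^2\rfloor$ steps have total mean at least $-h$, by (9), and total variance at least $\lfloor h^2\rfloor/\Gamma$. By the Berry–Esseen theorem, their sum exceeds $\lambda h$ with probability bounded away from zero.

### B.2 From one scale to the next

Let $h\ge3\Gamma$, $m\in\mathbb N$ and $h'\ge2mh$. Define stopping times $\nu_0=\nu(a,h')$ and $\nu_{l+1}=\nu(\nu_l,\lambda h)$.

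Suppose that $\nu(a,\lambda h')<\infty$. Overshoots are at most $h$, so for $l<m$, inductively,
$$V_{\nu_l}-V_a+\lambda h\le h'+(l+1)(\lambda+1)h\le\lambda h'.$$
Hence $\nu_m\le\nu(a,\lambda h')$. Moreover, $V_{\nu_l}$ is the maximum of the walk on $[a,\nu_l]$.

Suppose also that $|E|<h$ on all subintervals of $(a,\nu(a,\lambda h')]$. If some trial $(\nu_l,h)$ with $l<m$ does not fail, it supplies a record $j\le\nu_{l+1}$ from $\nu_l$ with $V_j\ge V_{\nu_l}+h$. For $a\le i<\nu_l$ we then have $V_j-V_i\ge h$, so $K(i,j]>t$ by (10). Thus $j$ is a record from $a$. As $V_j-V_a\ge h'$, the trial $(a,h')$ does not fail.

Failure of the trial $(\nu_l,h)$ is decided by the observations in $(\nu_l,\nu_{l+1}]$. By independence, all $m$ trials fail with probability at most $q(h)^m$. We have proved

$$\mathbb P\big((a,h')\text{ fails, and }|E|<h\text{ on all subintervals of }(a,\nu(a,\lambda h')]\big)\le q(h)^m.\tag{13}$$

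Together with (12), this gives

$$q(h')\le1-3c_0+q(h)^m+e(h'^2,h)\qquad(h_0\le h'\le h_n).\tag{14}$$

Given a constant $p_0\in(0,c_0]$, fix $m$ with $(1-p_0)^m\le c_0$. Use (11) to choose $h_0\ge3\Gamma$ so that $e(h'^2,h'/(4m^2))\le c_0$ for $h'\in[h_0,h_n]$. Suppose we have the starting estimate

$$q(h_1)\le1-p_0\quad\text{for some }h_1\in[h_0,\,h_n/(2m)].\tag{15}$$

Join $h_1$ to $h_n$ by a sequence with successive ratios in $[2m,4m^2]$. Repeated use of (14) gives $q(h_n)\le1-c_0$. Finally, apply (13) with $a=a_0$, $h=h_n$, $m'=\lceil p'\log n/c_0\rceil$ trials and $h'=2m'h_n$. This proves Proposition 10, subject to (15).

### B.3 The starting estimate for S-IDR

Take $\lambda=3$ and $p_0=c_0$. By Proposition 1 with $\omega=6\log h$, there is $C_4$ such that, for each fixed $h\ge2$ and all large $n$,

$$e(h^2,C_4\log h)\le C_4/h^2.\tag{16}$$

Let $r=\lceil2C_4\log h/\eta\rceil$, and take $h$ so large that $3\Gamma(r+1)<h$ and $C_4/h^2\le c_0$. Put $j'=\nu(a,2h)$. By (10), (12) and (16), with probability at least $2c_0$ either $j'=\infty$ or
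$$(j'-i)(K(i,j']-t)>-C_4\log h\quad\text{for all }a\le i<j'.$$
In the first case the trial $(a,h)$ does not fail.

The second case is decided at time $j'$. Each later observation is an event by time $y$ with probability at least $\eta^2$. So, with conditional probability at least $\eta^{2r}$, all observations in $(j',(j'+r)\wedge a_1]$ are such events. Over this stretch, $V-V_a$ stays strictly between $h$ and $3h$.

If $j'+r>a_1$, then $\nu(a,3h)=\infty$ and the trial does not fail. Otherwise, we claim that $j=j'+r$ is a record from $a$. Note that $t\le1-\eta/2$ by (9). For $i\ge j'$ we have $K(i,j]=1>t$. For $i<j'$, Lemma 3 gives
$$(j-i)(K(i,j]-t)>-C_4\log h+r\eta/2\ge0 .$$

Consequently $q(h)\le1-2c_0\eta^{2r}\le1-h^{-C_5}$, with $C_5$ independent of $h$. Apply (14) once, with $m_1=\lceil h^{C_5+1}\rceil$ trials and $h_1=2m_1h$. For a sufficiently large constant $h$ we have $C_4\log h_1\le h$, and (16) gives
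$$q(h_1)\le1-3c_0+e^{-h}+C_4/h_1^2\le1-c_0 .$$
This is (15).

We also need Proposition 10 for the mirrored problem, in which the indices are reversed and $K,W,t$ change sign. Only the use of Lemma 3 changes. In the original signs, now $t\ge\eta/2$, and we append observations with $T>y$. Each has probability at least $\eta$ and lowers $\ell(K-t)$ by at least $\eta/2$. A sample consisting only of such observations has $K=0<t$. The same argument therefore applies.

### B.4 The starting estimate for cells

Put $\mu=\max\{0,\min_k(\theta_k-t)\}$, with the minimum over the window, and $h_1=\sqrt b+\mu b$. Let $\tilde V$ be the centred walk. On the window, $|\theta_k-t-\mu|\le1/h_n\le1/b$. So for $j-i\le3b$, the increment $V_j-V_i$ differs from $\tilde V_j-\tilde V_i+\mu(j-i)$ by at most 3.

Suppose first that $a+3b<a_1$. Let $j$ be the first cut point at or after $a+b$, so that $j<a+3b$. There is at most one cut point in $[a,j)$. Call it $i$, and put $i=a$ if there is none. Then $j-i\ge b$.

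Apply Chebyshev's inequality on $(a,i]$ and the Berry–Esseen theorem on $(i,j]$. This gives $p_1=p_1(\Gamma)>0$ such that, for large $b$, with probability at least $3p_1$,
$$\tilde V_j-\tilde V_a\ge2\sqrt b\quad\text{and}\quad\tilde V_j-\tilde V_i\ge2\sqrt b .$$
By Kolmogorov's inequality, choose $\lambda=\lambda(\Gamma)\ge3$ so that $\tilde V-\tilde V_a\le(\lambda-1)\sqrt b$ for $3b$ steps, outside probability $p_1$. By (11), for large $b$, $|E(i,j]|<\sqrt b$ outside probability $p_1$.

On the intersection of these events, for $b>9$, the point $j$ is a record from $a$, with $V_j-V_a\ge h_1$ and $j<\nu(a,\lambda h_1)$. If instead $a+3b\ge a_1$, the maximal bound alone gives $\nu(a,\lambda h_1)=\infty$.

Thus $q(h_1)\le1-p_1$. Take $p_0=p_1\wedge c_0$, which determines $m$ and $h_0$, and then take $b_0\ge h_0^2$ large enough for the estimates above. Since $h_1\le(1+3\Gamma)\log n$, (15) holds once $C_3$ is large. Condition 6 is invariant under mirroring, so the mirrored statement holds too. ∎

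## Appendix C. Oracle equivalence: Proof of Theorem 4 and Corollary 7

In C.1–C.3 the threshold is fixed. This appendix also proves Theorem 8(i) and (ii).

### C.1 Approximate optimality

Apply Proposition 10 to all windows $[a_0,(a_0+L)\wedge n]$ and all admissible levels that are multiples of $1/n$. There are $O(n^2)$ such pairs, so with high probability no exceptional event occurs.

Let $(u,v]$ be a block with value $t$, and round $t$ up to a multiple $t'$ of $1/n$. By Lemma 2, there is no record from $u$ at level $t'$. If (9) holds for $t'$ on the window starting at $u$, the walk therefore climbs by less than $C'h_n\log n$.

If (9) fails, then $\theta_k-t'\le-1/(2h_n)$ throughout the window. By (7), the climb over $\ell$ steps is at most
$$C_2\sqrt{\ell\log n}-\frac{\ell}{2h_n}\le\tfrac12C_2^2h_n\log n.$$
Replacing $t'$ by $t$ adds at most one. This proves the first inequality in (4), and mirroring gives the second.

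### C.2 Comparison of blocks

By Lemma 2(ii) applied to averages, the oracle satisfies (4) with zero slack and no restriction on the range of $j$.

Let $\ell=\lfloor L/6\rfloor$. If a block $(u,v]$ of either fit has length at least $3\ell$, then
$$\bar W(u,u+\ell]-H_n/\ell\le t\le\bar W(v-\ell,v]+H_n/\ell .$$
By monotonicity and (7),

$$\theta_{u+\ell}-\theta_{v-\ell}\le2C_2\sqrt{\log n/\ell}+2H_n/\ell.\tag{17}$$

The right side is $O(A^{-1/2}\delta_n)+o(\delta_n)$. Under strict ordering, the left side is at least $cA\delta_n$, with $c>0$ independent of $A$. Enlarging $A$ gives a contradiction. So all blocks have length at most $L/2$.

Let $k$ lie in the block $(u,v]$ of $\hat\theta$ and in the block $(u^*,v^*]$ of $\theta^*$. Both $v^*-u$ and $v-u^*$ lie between $|\hat B_k\cap B_k^*|$ and $L$. Hence

$$\hat\theta_k-\frac{H_n}{v-u^*}\le\bar W(u^*,v]\le\theta^*_k\le\bar W(u,v^*]\le\hat\theta_k+\frac{H_n}{v^*-u}.$$

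This proves Theorem 4(ii). Since $v-u^*\ge k-u^*$ and $v^*-u\ge v^*-k+1$, summation gives

$$\sum_k|\hat\theta_k-\theta_k^*|\le2H_n(1+\log n)\cdot\#\{\text{oracle blocks}\}.\tag{18}$$

### C.3 The number of oracle blocks

Meyer and Woodroofe (2000) bound the expected number of blocks by $O(n^{1/3})$ in the Gaussian model. We need a tail bound for bounded heteroscedastic variables.

**Lemma 11.** *Let $\xi_l$ be independent and centred, with $|\xi_l|\le2\Gamma$ and variances at least $1/\Gamma$. For $\epsilon>0$ and $g\in\mathbb N$,*
$$\mathbb P\Big(\sum_{l\le j}(\xi_l+\epsilon)\ge0\text{ for all }j\le g\Big)\lesssim g^{-1/2}+\epsilon .$$

*Proof.* Put $\rho=\{4\Gamma(g^{-1/2}+\epsilon)\}^{-1}$. We may assume $\rho\ge3\Gamma$, as the claim is otherwise trivial. Let $\nu$ be the exit time of the walk from $[0,\rho]$, capped at $g$, and let $U\in[-2\Gamma,2\rho]$ be the stopped value.

The walk is nonnegative before $\nu$, so optional stopping gives $\mathbb EU=\epsilon\mathbb E\nu$ and
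$$\mathbb E\nu/\Gamma\le\mathbb EU^2\le2\rho\,\mathbb E|U|\le2\rho(\epsilon\mathbb E\nu+4\Gamma).$$
As $2\rho\epsilon\le1/(2\Gamma)$, we get $\mathbb E\nu\lesssim\rho$. The event in question implies $\nu=g$ or $U>\rho$. Its probability is thus at most $\mathbb E\nu/g+(\epsilon\mathbb E\nu+2\Gamma)/\rho\lesssim1/\rho$. ∎

**Lemma 12.** *With high probability, the oracle has $O(\delta_n^{-1}\log^2n)$ blocks.*

*Proof.* Split $\{1,\dots,n-1\}$ into $O(\delta_n^{-1})$ segments $I$, dyadic near the ends. Choose them so that each has an integer $\ell$ with $|I|\le\ell\le\min(k,n-k,L)$ for all $k\in I$.

If $k\in I$ ends an oracle block, then for all $g\le\ell$,
$$\bar W(k-g,k]\ge\bar W(k,k+\ell],\qquad\bar W(k,k+g]\le\bar W(k-\ell,k].$$
On this range $\theta$ varies by $O(\delta_n)\lesssim\sqrt{\log n/\ell}$. So, on (7) and with a deterministic $\epsilon\asymp\sqrt{\log n/\ell}$,
$$\sum_{l\in(k-g,k]}(W_l-\theta_l+\epsilon)\ge0,\qquad\sum_{l\in(k,k+g]}(\theta_l-W_l+\epsilon)\ge0\qquad(g\le\ell).$$
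Let $Q$ count the $k\in I$ satisfying these inequalities.

Take $r$ points of $I$ with successive gaps $g_1,\dots,g_{r-1}$. Keep only the inequalities on the two halves of each gap. These involve disjoint observations. By Lemma 11, all $r$ points are counted with probability at most $\prod_jc(1/g_j+\epsilon^2)$. Summing over the points gives
$$\mathbb E\binom Qr\le n(c'\log n)^{r-1}.$$
Take $r=\lceil\log n\rceil$ and use $\binom Qr\ge(Q/r)^r$ for $Q\ge r$. Markov's inequality gives $Q\lesssim\log^2n$ with high probability. A union bound over segments completes the proof. ∎

Insert Lemma 12 into (18) and divide by $n=\delta_n^{-3}\log n$. This proves Theorem 4(iii) at a fixed threshold.

### C.4 Uniformity in the threshold, and Corollary 7

Call $y$ *good* if (7) and the conclusions above hold at $y$. Choose the constants so that each $y$ is good with probability at least $1-n^{-2p-4}$.

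Choose $\tau_0=y_0<\dots<y_M=\tau$, with $M\le n^{p+3}+1$, so that $\sum_kF_{X_k}$ gives mass at most $n^{-p-2}$ to each open interval $(y_l,y_{l+1})$. Outside probability $O(n^{-p-1})$:

- no such interval contains two of the $Y_k$;
- every $y_l$ is good;
- good thresholds approach each $y_{l+1}$ from the left, by Fatou's lemma along a fixed sequence.

On this event, every $y\in[y_l,y_{l+1})$ has a good $y'\in[y_l,y_{l+1})$ with no $Y_k$ in $(y\wedge y',y\vee y']$. The S-IDR fits at $y$ and $y'$ coincide, and (3) gives $\sum_k|W_k(y)-W_k(y')|\lesssim n^{-p-2}$.

Thus (4) and (7) transfer to $y$ with slightly larger constants. So does part (iii), because isotonic least squares is a contraction in the maximum norm. Part (ii) follows deterministically from (4) and (7). This completes Theorem 4. ∎

For Corollary 7 we add a bound of the type of Kiefer and Wolfowitz (1976). If $j$ lies in the oracle block $(u^*,v^*]$, whose length is at most $L/2$, then by (7),
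$$\Big|\sum_{k\le j}(\theta_k^*-W_k)\Big|=(j-u^*)\big|\bar W(u^*,v^*]-\bar W(u^*,j]\big|\lesssim\sqrt{L\log n}+L\delta_n\lesssim n\delta_n^2 .$$
With Theorem 4(iii), the supremum in Corollary 7 is $O_{\mathbb P}(\delta_n^{1+\beta}\log^4n)$. This is $o_{\mathbb P}(n^{-1/2})$ when $\beta>1/2$. ∎

## Appendix D. Limit theory: Proof of Theorem 5 and Corollary 6

With the index $y$ omitted, the argument also proves Theorem 8(iii). We continue to condition on the design. The limits do not depend on it, so they also hold unconditionally.

### D.1 The limit process

A *contact point* is a point where $\mathbb S_y$ equals its least concave majorant. Let $u_y\le0\le v_y$ be the contact points nearest to zero on each side.

**Lemma 13.** *Almost surely, there is a finite $M$ with $-u_y,v_y\in[1/M,M]$ for all $y\in\mathcal Y$. For fixed $y$, almost surely no supporting line touches $\mathbb S_y$ at three points.*

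*Proof.* The Gaussian part of $\mathbb S_y(s)$ is bounded by $Q(1+|s|)$ for a finite random $Q$, uniformly in $y$. Comparing the chord over $[u_y,v_y]$ with the process at the midpoint gives
$$\kappa(y)(v_y-u_y)^2/4\le2Q(1+v_y-u_y).$$
So $u_y$ and $v_y$ are bounded uniformly in $y$. Both maximise $\mathbb S_y(s)-\mathbb D(y)s$, where for now $\mathbb D(y)$ is the right derivative. Comparison with $s=u_y\pm1$ shows that $\mathbb D$ is bounded too.

The values $\gamma_{x_0}(y)$ lie in a compact subset of $(0,\infty)$. By scaling, the event $\inf_y\mathbb B(s,\gamma_{x_0}(y))\ge\sqrt s$ has a positive probability independent of $s>0$. By the zero–one law, it occurs for infinitely many $s=2^{-j}$. Hence
$$\inf_y\max_s\{\mathbb S_y(s)-\mathbb D(y)s\}>0.$$
The expression in braces tends to zero as $s\to0$, uniformly in $y$. Its maximisers therefore stay away from zero.

For the second claim, fix disjoint compact rational intervals $I_1<I_2<I_3$. Exactly one $t$ makes the maxima of $\mathbb S_y(s)-ts$ over $I_1$ and $I_2$ equal. The difference of the maxima over $I_3$ and $I_2$ is then the Gaussian increment across the gap between them, plus a quantity independent of that increment. It is almost surely nonzero. A countable union finishes the proof. ∎

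### D.2 Convergence

We use the following consequence of Pollard (1990, Sections 7 and 10); see also Bilias et al. (1997). Let $\xi_1,\dots,\xi_N$ be independent centred processes, built by a fixed number of sums and products from uniformly bounded processes that are nondecreasing in a real index. Such arrays are manageable with constant envelopes. Hence $\mathbb E\sup|\sum\xi_k|^2\lesssim N$, and $N^{-1/2}\sum\xi_k$ converges weakly to a tight Gaussian process whenever its covariance converges uniformly. By (3), this applies to $1\{k\le j\}(W_k(y)-F_{X_k}(y))$, indexed by $(j,y)$.

Let $i_0=\#\{k:X_k\le x_0\}$. Condition 5.2 gives, uniformly in $y$ and $|k-i_0|\le L$,

$$F_{X_k}(y)-F_{x_0}(y)=-2\kappa(y)\frac{k-i_0}n+o\Big(\frac{|k-i_0|}n+n^{-1/3}\Big).\tag{19}$$

Define
$$\mathbb S_{n,y}(s)=n^{-1/3}\sum_{i_0<k\le i_0+sn^{2/3}}\big(W_k(y)-F_{x_0}(y)\big),$$
with linear interpolation and the usual sign convention for $s<0$. The covariance of (3) is continuous in $x$, uniformly in the thresholds. Hence $\mathbb S_{n,y}(s)\rightsquigarrow\mathbb S_y(s)$ in $\ell^\infty([-M,M]\times\mathcal Y)$ for every $M$.

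*Tightness of block ends.* Consider any block with $u\le i_0\le v$. If its length is at least $3\ell$, where $\ell=\lfloor L/6\rfloor$, then $[u+\ell,v-\ell]$ contains an interval of length $\ell$ within distance $2\ell$ of $i_0$. Then (19) contradicts (17) for large $A$. So with high probability $v-u\le L/2$, for all $y$.

Now suppose $\ell\le v-u<2\ell$, where $\ell=2^jMn^{2/3}$ and $M\ge1$. Put $g=\lfloor(v-u)/2\rfloor$. By (4),
$$\sum_{k\in(u,u+g]}W_k(y)-\sum_{k\in(v-g,v]}W_k(y)\le2H_n=o(n^{1/3}).$$
By (19), the same difference for the means is at least $\kappa(y)\ell^2/(4n)$. So some centred partial sum within distance $2\ell$ of $i_0$ exceeds a constant times $\ell^2/n$ in absolute value. By the maximal inequality, this happens for some $y$ with probability $\lesssim n^2/\ell^3$. Summing over $j\ge0$ shows that all these blocks have length at most $Mn^{2/3}$, outside probability $O(M^{-3})+o(1)$.

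*Functional convergence.* Define
$$\Psi^-_M(g)=\inf_{-M\le a\le0}\ \sup_{1/M\le c\le M}\frac{g(c)-g(a)}{c-a},\qquad\Psi^+_M(g)=\sup_{0\le c\le M}\ \inf_{-M\le a\le-1/M}\frac{g(c)-g(a)}{c-a}.$$
Both are Lipschitz in supremum norm. On the event just established, (4) gives, uniformly in $y$,
$$\Psi^-_M(\mathbb S_{n,y})-o(1)\le n^{1/3}\big(\hat F_{x_0}(y)-F_{x_0}(y)\big)\le\Psi^+_M(\mathbb S_{n,y})+o(1).$$
Here we used $Ln^{-2/3}\to\infty$, and that $\hat F_{x_0}$ lies between the fits at $i_0$ and $i_0+1$.

The two bounds converge jointly in $\ell^\infty(\mathcal Y)$ to $\Psi^\pm_M(\mathbb S_y)$. When $-u_y,v_y\in[1/M,M]$, both limits equal $\mathbb D(y)$. Indeed, chords starting at $u_y$ have slope at most $\mathbb D(y)$, and chords ending at $v_y$ have slope at least $\mathbb D(y)$. Letting $M\to\infty$ and using Lemma 13 proves the functional limit.

*Block length.* Fix $y$. The rescaled block ends and block value are tight. Let $(\bar u,\bar v,\bar t)$ be a subsequential limit, jointly with $\mathbb S_y$, so that $\bar u\le0\le\bar v$. By (4), the function $\mathbb S_y(s)-\bar ts$ is maximised over $[\bar u,\infty)$ at $\bar u$, and over $(-\infty,\bar v]$ at $\bar v$. Both points are therefore global maximisers. Lemma 13 forces $(\bar u,\bar v,\bar t)=(u_y,v_y,\mathbb D(y))$.

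Write $\sigma=\sigma_{x_0}(y)$ and $\kappa=\kappa(y)$. Relative to $\mathbb B(s,1)-s^2$, Brownian scaling multiplies slopes by $(\sigma^2\kappa)^{1/3}$ and lengths by $(\sigma/\kappa)^{2/3}$. The standard slope at zero is distributed as $2\mathbb Z$ (Groeneboom, 1989). This gives (5). ∎

### D.3 Proof of Corollary 6

We first show that the limits have no atoms, using a stationarity argument as in Groeneboom (1989). For each $a$, the process $\mathbb S_y(a+s)-\mathbb S_y(a)+2\kappa(y)as$ has the law of $\mathbb S_y(s)$, jointly in $(s,y)$. If $\mathbb D_a(y)$ is the slope of the majorant at $a$, then
$$\chi(a)=\sup_y|\mathbb D_a(y)+2\kappa(y)a|$$
has the law of $\sup_y|\mathbb D(y)|$.

By Lemma 13 and Fubini's theorem, almost every $a$ lies in one of countably many open intervals on which $\mathbb D_a(\cdot)$ does not change. On each, $\chi$ is the maximum of a strictly increasing and a strictly decreasing function, so it takes any given value at most twice. By Fubini's theorem again, $\mathbb P(\chi(0)=c)=0$ for every $c$. The same argument at a single $y$, multiplying by the square root of the length of the linear piece, shows that $|\mathbb L|$ has no atoms.

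*(i)* Apply the DKW inequality and a union bound to all index intervals of length at least $\sqrt n$ within distance $L$ of $i_0$. With probability tending to one, the fitted block is among them. On that block, therefore, $\bar N\to\int\bar G_{x_0}\,dF_{x_0}$ and $\bar J\to S_{x_0}(\cdot-)\bar G_{x_0}$, uniformly on $[0,\tau]$ in probability. Hence
$$\hat\ell\sum_{z\le y}\frac{o_z}{r_z(r_z-o_z)}=\int_{[0,y]}\frac{d\bar N(z)}{\bar J(z)\{\bar J(z)-\bar N(z)+\bar N(z-)\}}\to\gamma_{x_0}(y)$$
in probability, because the integrand converges uniformly to a function of bounded variation. Now use (5) and Slutsky's lemma.

*(ii)* We follow Politis and Romano (1994), working unconditionally. The fraction of subsamples with $m^{1/3}\sup_{\mathcal Y}|\hat F^{(I)}_{x_0}-F_{x_0}|\le c$ is a U-statistic with variance at most $m/n$. By Theorem 5, its mean tends to $\mathbb P(\sup_y|\mathbb D(y)|\le c)$.

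Centring at $\hat F_{x_0}$ instead changes every subsample statistic by at most $m^{1/3}\sup_{\mathcal Y}|\hat F_{x_0}-F_{x_0}|=o_{\mathbb P}(1)$. The limiting distribution function is continuous, so the coverage tends to $1-\alpha$. Sampling with and without replacement differ by at most $m^2/n$ in total variation, which gives the last assertion. ∎

## Appendix E. Examples: Proof of Proposition 9

Put $\varepsilon=\sqrt{\omega/\ell}$. In both examples, $K$ and $w$ are bounded and $\theta$ is Lipschitz. We verify two facts:

- (a) $K-\ell^{-1}\sum_kw(x_1,Z_k)=O((\varepsilon+d)^2)$, outside probability $\lesssim e^{-\omega}$.
- (b) $w(x_1,Z_k)-w(x_k,Z_k)$ is $O(d)$ and has mean $O(d^2)$.

Hoeffding's inequality applied to (b) then gives (6) with $\beta=1$.

*(i)* Let $\mu(x)$ be the conditional mean of $U$, and put
$$w(x,z)=\varphi(\mu(x))+\nabla\varphi(\mu(x))\cdot(U(z)-\mu(x)).$$
By Hoeffding's inequality, the sample mean of $U$ is within $O(\varepsilon+d)$ of $\mu(x_1)$. Taylor's theorem gives (a) and (b).

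*(ii)* Let $\rho(q,Y)=q+(Y-q)_+/(1-\alpha)$, so that $K=\min_q\ell^{-1}\sum_k\rho(q,Y_k)$ (Rockafellar and Uryasev, 2000). Put $w(x,Y)=\rho(q_x,Y)$, where $q_x$ is the conditional $\alpha$-quantile. If $\mathbb F_\ell$ is the empirical distribution function and $\hat q$ its $\alpha$-quantile, convexity gives
$$0\le\frac1\ell\sum_kw(x_1,Y_k)-K\le\frac{|\hat q-q_{x_1}|\,|\mathbb F_\ell(q_{x_1})-\alpha|}{1-\alpha}.$$
Both factors in the numerator are $O(\varepsilon+d)$, by the DKW inequality and the lower density bound. This proves (a).

Finally, $|q_{x_1}-q_{x_k}|\lesssim d$ and $\rho$ is Lipschitz in $q$. The function $q\mapsto\mathbb E\rho(q,Y_k)$ has a Lipschitz derivative that vanishes at $q_{x_k}$. This proves (b). ∎
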